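\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}

\title{A Short Coupling Proof of the Weak Convergence\\ of Non-neutral Genealogies to Kingman's Coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that family sizes in a population may be dependent across generations, that offspring are assigned to parents at random, and that triple mergers of lineages are rare compared with pair mergers.
A theorem of Brown, Jenkins, Johansen and Koskela states that the genealogy of a finite sample, on a suitable random time scale, then converges weakly to Kingman's coalescent.
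We give a short, self-contained proof, and make explicit the form of random assignment that is needed.
The genealogy is coupled with a coalescent so that, with high probability, the two make the same mergers at nearly the same times.
Neither convergence of finite-dimensional distributions nor a tightness criterion is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathcal{P}_n$ be the set of partitions of $[n]:=\{1,\dots,n\}$.
Write $|\xi|$ for the number of blocks of $\xi$, and $\xi\prec\eta$ if joining two blocks of $\xi$ produces $\eta$.
The \emph{$n$-coalescent} of \citet{kingman1982a} starts from the partition $\Delta$ into singletons and joins each pair of blocks at rate one, so its generator $Q$ is given by
\begin{equation*}
q_{\xi\eta}=\begin{cases}
1 & \text{if } \xi\prec\eta,\\
-\binom{|\xi|}{2} & \text{if } \xi=\eta,\\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
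\citet{kingman1982b} derived it as a limit of genealogies in exchangeable populations.
\citet{mohle1998,mohle1999} weakened exchangeability to random assignment and obtained convergence on path space.
For exchangeable models, \citet{mohle2000} gave total variation bounds and a sharp criterion in terms of the second and third moments of family sizes.
In all of this work the generations are independent.

Motivated by sequential Monte Carlo (SMC), \citet{koskela2020} allowed dependent generations and introduced a random time scale.
On that scale, \citet{brown2021} proved convergence of finite-dimensional distributions under a conditional form of M\"ohle's criterion, and \citet[Theorem 1]{brown2023} proved weak convergence.
The latter proof takes the former result as input and adds tightness, by way of an auxiliary counting process, an induction over its jump times, and two-sided bounds on alternating sums of products.
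The shortest argument for dependent generations known to us is that of \citet{koskela2024}, for a variant of the theorem with a different conditioning and time scale.
It bounds an alternating series for one holding time from above and below, identifies the jump, concatenates the jumps, and controls a modulus of continuity.
That variant assumes that merger probabilities are small and that mergers are asymptotically binary and uniform; here these properties must be derived from the moment condition.

We prove the theorem of \citet{brown2023} by comparing the genealogy directly with its limit.
A generation with pair merger probability $c$ acts almost like the coalescent run for time $c$, as a union bound shows.
The moment condition says that the errors in this approximation have a small sum.
The two processes can therefore be coupled so that, with high probability, the rescaled genealogy is the coalescent with its merger times rounded down to a fine grid.
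Weak convergence follows from the definition of the Skorokhod topology.
No result from the papers above is assumed.

The ingredients have precedents.
Comparing a transition matrix with $I+cQ$ goes back to \citet{kingman1982b}.
Step-by-step coupling, and the use of summed conditional probabilities as a clock, come from Poisson approximation for dependent events \citep{freedman1974,serfling1975,tcbrown1983}.
The stopped-sum calculation \eqref{eq:total} is used by \citet{koskela2020} and \citet{brown2021}.
The latter also show that third moments control simultaneous mergers, by a truncation where we use the Cauchy--Schwarz inequality.
A coupling with a coalescent appears in \citet[Corollary 2]{koskela2020}, where it serves to estimate the size of the tree.
Our contribution is to obtain the whole convergence theorem from one coupling.

One hypothesis needs care.
\citet{brown2023} word random assignment as a property of a single generation, but use it to treat the genealogy as a Markov chain given all the family sizes.
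\citet{koskela2024}, reporting a counterexample of Rubenthaler, explain that this step can fail when fitness is inherited, as it often is in SMC.
On the single-generation reading the theorem itself is false, as we show in Section~\ref{sec:example}.
We prove it under condition \eqref{eq:transition} below, which follows from the conditional Markov property used in the original proof.
Every model covered by that proof is thus covered here.
For SMC models that violate \eqref{eq:transition}, see \citet{koskela2024}.

\section{Encoding genealogies}\label{sec:encoding}

Fix $n\geq2$ and let $N\geq\max\{n,4\}$.
Each generation contains $N$ particles, and generations are numbered $0,1,2,\dots$ into the past.
For $r\geq1$, particle $j$ of generation $r-1$ has parent $a_r^{(j)}\in[N]$ in generation $r$.
The offspring counts are $\nu_r^{(i)}:=|\{j:a_r^{(j)}=i\}|$, and they sum to $N$.
We write $a_r$ and $\nu_r$ for the corresponding vectors, and set $\mathcal{F}_r:=\sigma(\nu_1,\dots,\nu_r)$, with $\mathcal{F}_0$ trivial.

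Choose $n$ distinct particles of generation $0$, uniformly and independently of the system, and number them $1,\dots,n$.
Grouping them by their ancestor in generation $r$ defines a partition $G_r=G_r^{(n,N)}\in\mathcal{P}_n$, with $G_0=\Delta$.
By \emph{random assignment} we mean the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Given $\nu_r$ and $a_1,\dots,a_{r-1}$, all values of $a_r$ that are compatible with $\nu_r$ are equally likely.
\end{enumerate}

The resulting transitions are described by an urn with $N$ balls, of which $\nu_r^{(i)}$ have colour $i$.
Draw one ball for each block of $\xi$, without replacement, and join the blocks that receive the same colour.
Let $P_r(\xi,\eta)$ be the probability that the result is $\eta$.
The stochastic matrix $P_r$ is a function of $\nu_r$, and its entries are the $p_{\xi\eta}(r)$ of \citet[Section 2]{brown2023}.
The blocks of $G_{r-1}$ have distinct ancestors in generation $r-1$, and under \ref{A1} the parents of those ancestors form just such a draw.
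Hence
\begin{equation}\label{eq:transition}
\Prob[G_r=\eta\mid\mathcal{F}_r,G_0,\dots,G_{r-1}]=P_r(G_{r-1},\eta),
\qquad r\geq1,\ \eta\in\mathcal{P}_n .
\end{equation}
This is the only consequence of \ref{A1} that we need.
The proof in \citet[Section 3]{brown2023} takes $(G_r)$ to be a Markov chain with transition matrices $(P_r)$ given $\mathcal{F}_\infty$.
That property also implies \eqref{eq:transition}, by the tower rule.

With $(x)_k:=x(x-1)\cdots(x-k+1)$, the probabilities that two balls, or three balls, have the same colour are
\begin{equation*}
c_N(r):=\frac{1}{(N)_2}\sum_{i=1}^N(\nu_r^{(i)})_2,
\qquad
d_N(r):=\frac{1}{(N)_3}\sum_{i=1}^N(\nu_r^{(i)})_3 .
\end{equation*}
The first of these defines a clock and its inverse,
\begin{equation*}
C_N(r):=\sum_{s=1}^r c_N(s),
\qquad
\tau_N(t):=\inf\{r\geq0:C_N(r)\geq t\}.
\end{equation*}
All errors will be measured by the single quantity
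\begin{equation*}
\epsilon_N(r):=d_N(r)+\frac{c_N(r)}{N-1}.
\end{equation*}

\begin{prop}\label{prop:basic}
Let $r\geq1$ and $t\geq0$.
\begin{enumerate}[label=$(\alph*)$]
\item\label{basic:a} $c_N(r)^2\leq\epsilon_N(r)$.
\item\label{basic:b} $r\leq\tau_N(t)$ if and only if $C_N(r-1)<t$. If $\tau_N(t)<\infty$, then $t\leq C_N(\tau_N(t))\leq t+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Since the offspring counts sum to $N$ and $x(x-1)^2=(x)_3+(x)_2$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\Bigg(\sum_{i=1}^N\nu_r^{(i)}(\nu_r^{(i)}-1)\Bigg)^2
\leq N\sum_{i=1}^N\nu_r^{(i)}(\nu_r^{(i)}-1)^2
=N\,(N)_2\,\big[(N-2)d_N(r)+c_N(r)\big].
\end{equation*}
Dividing by $[(N)_2]^2$ proves \ref{basic:a}.
Part \ref{basic:b} holds because the increments of $C_N$ lie in $[0,1]$.
\end{proof}

\section{The convergence theorem}\label{sec:theorem}

Let $\mathcal{D}$ be the space of c\`adl\`ag paths from $[0,\infty)$ to the discrete space $\mathcal{P}_n$, with the Skorokhod $J_1$ topology.
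We use one fact about it \citep[Theorem 16.1]{billingsley1999}: $x_N\to x$ in $\mathcal{D}$ whenever there are increasing homeomorphisms $\lambda_N$ of $[0,\infty)$ with
\begin{equation}\label{eq:J1}
x_N\circ\lambda_N=x
\qquad\text{and}\qquad
\sup_{t\geq0}|\lambda_N(t)-t|\to0 .
\end{equation}
The path $t\mapsto G_{\tau_N(t)}$ is left-continuous.
It is regarded as an element of $\mathcal{D}$ through its right-continuous version $X_N(t):=G_{\tau_N(t+)}$, which differs from it at no more than $n-1$ times.

\begin{theorem}[\citealp{brown2023}]\label{thm:main}
Let $(b_N)$ be a deterministic sequence tending to zero.
Suppose that, for all sufficiently large $N$, the particle system satisfies \textup{\ref{A1}} or just \eqref{eq:transition}, that $\tau_N(t)<\infty$ almost surely for each $t\geq0$, and that
\begin{equation}\label{eq:moment}
\E[d_N(r)\mid\mathcal{F}_{r-1}]\leq b_N\,\E[c_N(r)\mid\mathcal{F}_{r-1}]
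\end{equation}
almost surely for each $r\geq1$.
Then, as $N\to\infty$, the law of $(G^{(n,N)}_{\tau_N(t)})_{t\geq0}$ on $\mathcal{D}$ converges weakly to that of the $n$-coalescent.
\end{theorem}

\begin{rmk}
Inequality \eqref{eq:moment} is the moment condition of \citet{brown2023}, written in our notation.
No rate of decay is required of $b_N$, and the offspring counts need not be exchangeable, independent, stationary or Markov.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $b_N\geq0$.
Put $\beta_N:=b_N+1/(N-1)$, so that \eqref{eq:moment} reads $\E[\epsilon_N(r)\mid\mathcal{F}_{r-1}]\leq\beta_N\E[c_N(r)\mid\mathcal{F}_{r-1}]$.
By Proposition~\ref{prop:basic}\ref{basic:b}, the event $\{r\leq\tau_N(t)\}$ belongs to $\mathcal{F}_{r-1}$.
Multiplying by its indicator, taking expectations and summing over $r$ gives
\begin{equation}\label{eq:total}
\E\Bigg[\sum_{r=1}^{\tau_N(t)}\epsilon_N(r)\Bigg]
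\leq\beta_N\,\E\big[C_N(\tau_N(t))\big]
\leq\beta_N(t+1).
\end{equation}

Let $K=(K(t))_{t\geq0}$ be an $n$-coalescent with jump times $T_1<\dots<T_{n-1}$, and set $T_0:=0$ and $\alpha_n:=\binom n2$.
Lemma~\ref{lem:coupling} below constructs the offspring counts and the genealogy, for every large $N$, on the same probability space as $K$.
Put $\delta_N:=\beta_N^{1/4}$ and $t_N:=1/\delta_N$, and let $E_N$ be the event that
\begin{enumerate}[label=(\roman*)]
\item\label{E:agree} $G_r=K(C_N(r))$ for $0\leq r\leq\tau_N(t_N)$;
\item\label{E:mesh} $c_N(r)\leq\delta_N$ for $1\leq r\leq\tau_N(t_N)$;
\item\label{E:gaps} $T_{n-1}\leq t_N$, and $T_j-T_{j-1}>\delta_N$ for $1\leq j\leq n-1$.
\end{enumerate}
By Lemma~\ref{lem:coupling} and \eqref{eq:total}, \ref{E:agree} fails with probability at most $7\alpha_n^2\beta_N(t_N+1)=O(\delta_N^3)$.
If \ref{E:mesh} fails, then $\epsilon_N(r)>\delta_N^2$ for some $r\leq\tau_N(t_N)$, by Proposition~\ref{prop:basic}\ref{basic:a}.
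By Markov's inequality and \eqref{eq:total}, this has probability at most $\delta_N^{-2}\beta_N(t_N+1)=O(\delta_N)$.
The probability of \ref{E:gaps} tends to one because $K$ does not depend on $N$.
Hence $\Prob[E_N]\to1$.

Now work on $E_N$.
At $r=\tau_N(t_N)$ we have $C_N(r)\geq T_{n-1}$, so both sides of \ref{E:agree} have reached the one-block partition, which neither can leave.
Therefore
\begin{equation*}
G_{\tau_N(t)}=K\big(C_N(\tau_N(t))\big)\qquad\text{for all }t\geq0 .
\end{equation*}
For $1\leq j\leq n-1$, let $T_j':=C_N(\tau_N(T_j)-1)$ be the last value of the clock below $T_j$.
Then $0<T_j-T_j'\leq c_N(\tau_N(T_j))\leq\delta_N$, so \ref{E:gaps} gives $0<T_1'<\dots<T_{n-1}'$.
By Proposition~\ref{prop:basic}\ref{basic:b},
\begin{equation*}
C_N(\tau_N(t))\geq T_j
\quad\Longleftrightarrow\quad
\tau_N(t)\geq\tau_N(T_j)
\quad\Longleftrightarrow\quad
t>T_j' .
\end{equation*}
Thus $X_N$ visits the same states as $K$, and makes its $j$th jump at $T_j'$ instead of $T_j$.
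Let $\lambda_N$ fix $0$, send each $T_j$ to $T_j'$, be linear between these points, and have slope one after $T_{n-1}$.
Then $X_N\circ\lambda_N=K$ and $\sup_t|\lambda_N(t)-t|\leq\delta_N$.

By \eqref{eq:J1}, the path that equals $X_N$ on $E_N$ and $K$ elsewhere converges to $K$ almost surely.
Since $\Prob[E_N]\to1$, we conclude that $X_N\to K$ in $\mathcal{D}$ in probability, and hence weakly.
\end{proof}

The proof also compares the trees themselves.
On $E_N$ they have the same labelled shape, their heights in rescaled time differ by at most $\delta_N$, and their total branch lengths differ by at most $n\delta_N$.

It remains to construct the coupling.
Recall that two probability vectors $\mu,\mu'$ on a finite set have a \emph{maximal coupling}: a joint law with these marginals under which the coordinates differ with probability $\frac12\sum_x|\mu(x)-\mu'(x)|$ \citep[Propositions 4.2 and 4.7]{levin2017}.

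\begin{lemma}\label{lem:coupling}
Assume \eqref{eq:transition}.
From an $n$-coalescent $K$ and an independent sequence of i.i.d.\ uniform random variables, one can construct a copy of $(\nu_r,G_r)_{r\geq1}$ such that, for all $t>0$,
\begin{equation*}
\Prob\big[G_r\neq K(C_N(r))\text{ for some }r\leq\tau_N(t)\big]
\leq7\alpha_n^2\,\E\Bigg[\sum_{r=1}^{\tau_N(t)}\epsilon_N(r)\Bigg].
\end{equation*}
\end{lemma}

\begin{proof}
Write $Y_r:=K(C_N(r))$, so that $G_0=Y_0=\Delta$.
Construct generation $r$ from the preceding ones in two steps, each using a fresh uniform variable.
\begin{enumerate}
\item Draw $\nu_r$ from the conditional law that it has in the particle system given $(\nu_s,G_s)_{s<r}$.
This determines $C_N(r)$, and $Y_r$ is read off from $K$.
\item Let $\pi_r$ be a maximal coupling of the rows $e^{c_N(r)Q}(Y_{r-1},\cdot)$ and $P_r(G_{r-1},\cdot)$.
Draw $G_r$ from the law of the second coordinate under $\pi_r$, given that the first equals $Y_r$.
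\end{enumerate}
Let $\mathcal{H}_r$ be the finite $\sigma$-algebra generated by $\nu_r$ and $(\nu_s,G_s,Y_s)_{s<r}$.
On each of its atoms, $u:=C_N(r-1)$ and $c_N(r)$ are constant, and the atom is determined by the uniform variables and the path of $K$ on $[0,u]$.
By the Markov property of $K$ at the fixed time $u$, the law of $Y_r$ given $\mathcal{H}_r$ is $e^{c_N(r)Q}(Y_{r-1},\cdot)$.
So step 2 is almost surely well defined, and the law of $(Y_r,G_r)$ given $\mathcal{H}_r$ is $\pi_r$.
In particular, $G_r$ has conditional law $P_r(G_{r-1},\cdot)$.
By step 1, \eqref{eq:transition} and induction, $(\nu_s,G_s)_{s\leq r}$ has the same law as in the particle system.

On the event $\{G_{r-1}=Y_{r-1}\}$, the law $\pi_r$ couples corresponding rows of $e^{c_N(r)Q}$ and $P_r$.
There, Lemma~\ref{lem:onestep} below gives $\Prob[G_r\neq Y_r\mid\mathcal{H}_r]\leq7\alpha_n^2\epsilon_N(r)$.
Both this event and $\{r\leq\tau_N(t)\}$ belong to $\mathcal{H}_r$, so
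\begin{equation*}
\Prob\big[r\leq\tau_N(t),\ G_{r-1}=Y_{r-1},\ G_r\neq Y_r\big]
\leq7\alpha_n^2\,\E\big[\I{r\leq\tau_N(t)}\,\epsilon_N(r)\big].
\end{equation*}
If $G$ and $Y$ disagree by generation $\tau_N(t)$, they have a first disagreement.
Summing over $r$ therefore proves the lemma.
\end{proof}

\section{Technical results}\label{sec:technical}

\subsection{A bound for one generation}

For a matrix $M$ indexed by $\mathcal{P}_n$, let $\|M\|:=\max_\xi\sum_\eta|M(\xi,\eta)|$.
This norm is submultiplicative, stochastic matrices have norm one, and $\|Q\|=2\alpha_n$.

\begin{lemma}\label{lem:onestep}
For every value of $\nu_r$, we have $\|P_r-e^{c_N(r)Q}\|\leq14\alpha_n^2\,\epsilon_N(r)$.
\end{lemma}

\begin{proof}
Fix $\nu_r$ and $\xi$, and abbreviate $c_N(r),d_N(r),\epsilon_N(r)$ to $c,d,\epsilon$.
Consider the urn that defines $P_r(\xi,\cdot)$.
For $\eta\succ\xi$, let $A_\eta$ be the event that the two blocks joined in $\eta$ receive the same colour.
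There are $\binom{|\xi|}{2}\leq\alpha_n$ such events, each of probability $c$.

Take two distinct events $A_\eta$ and $A_{\eta'}$.
If their pairs share a block, then $\Prob[A_\eta\cap A_{\eta'}]=d$.
If the pairs are disjoint, then, since the urn contains $(N)_2\,c$ ordered pairs of distinct balls of equal colour and $N\geq4$,
\begin{equation*}
\Prob[A_\eta\cap A_{\eta'}]\leq\frac{[(N)_2\,c]^2}{(N)_4}
=\frac{N(N-1)}{(N-2)(N-3)}\,c^2\leq6c^2 .
\end{equation*}
In both cases the probability is at most $6\epsilon$, by Proposition~\ref{prop:basic}\ref{basic:a}.

The urn returns $\xi$ when none of these events occurs, and returns $\eta\succ\xi$ when $A_\eta$ alone occurs.
The union bound gives
\begin{equation*}
P_r(\xi,\xi)\geq1-\binom{|\xi|}{2}c,
\qquad
P_r(\xi,\eta)\geq c-6\alpha_n\epsilon\quad\text{for }\eta\succ\xi .
\end{equation*}
So row $\xi$ of $P_r-I-cQ$ has at most $\alpha_n$ negative entries, each at least $-6\alpha_n\epsilon$.
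As the row sums to zero and $\xi$ was arbitrary, $\|P_r-I-cQ\|\leq12\alpha_n^2\epsilon$.
Finally, $e^{sQ}$ is stochastic for $s\geq0$, so Taylor's formula yields
\begin{equation*}
\|e^{cQ}-I-cQ\|
=\bigg\|\int_0^c(c-s)\,e^{sQ}Q^2\,ds\bigg\|
\leq2\alpha_n^2c^2\leq2\alpha_n^2\epsilon .
\end{equation*}
The triangle inequality gives the claim.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{The random assignment condition}\label{sec:example}

The following example plays no part in the proof.
It shows that Theorem~\ref{thm:main} fails if $a_r$ is only assumed to be uniform given $\nu_r$ alone.

\begin{prop}
There are particle systems in which each $a_r$ is conditionally uniform given $\nu_r$, every $\tau_N(t)$ is finite, and \eqref{eq:moment} holds with $b_N=0$, but $\Prob[G_r=\Delta\text{ for all }r]\to1$ as $N\to\infty$.
\end{prop}

\begin{proof}
Define $f:[N]\to[N]$ by $f(2):=1$ and $f(j):=j$ for $j\neq2$.
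Let $\sigma_0,\sigma_1,\dots$ be independent uniform permutations of $[N]$, and set $a_r:=\sigma_r\circ f\circ\sigma_{r-1}^{-1}$.
The counts $\nu_r$ are a function of $\sigma_r$.
Given $\sigma_r$, the vector $a_r$ is a uniform rearrangement of a fixed vector with these counts, so it is uniform given $\nu_r$.
Also $c_N(r)=2/(N)_2$ and $d_N(r)=0$ for every $r$, which gives the next two assertions.
However, $f\circ f=f$, so $a_r\circ\dots\circ a_1=\sigma_r\circ f\circ\sigma_0^{-1}$ for every $r\geq1$.
The only particles of generation $0$ that ever share an ancestor are therefore $\sigma_0(1)$ and $\sigma_0(2)$.
The sample contains both with probability $(n)_2/(N)_2\to0$.
\end{proof}

\end{document}
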